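\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Logistic regression fibers with positive marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the numbers of covariates for which the conjecture of Hara, Takemura and Yoshida on multiple logistic regression is true. The conjecture says that moves of degree two connect all tables with the same sufficient statistics, provided that every combination of levels is observed. It is known for one and two covariates. We show that it fails for every larger number, and that from four covariates on no bound on the degree of the moves repairs it. The failure occurs for every choice of positive sample sizes, in fibers where the maximum likelihood estimate exists. Moreover, if the number of levels is fixed and there are $N$ combinations of levels, then moves of degree $N^{1-o(1)}$ are necessary whatever the sample sizes are, and this exponent is best possible.
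\end{abstract}
\maketitle

\section{Introduction}

Let $J_1,\ldots,J_m\geq 2$ be integers and let
\[
G=\{0,\ldots,J_1-1\}\times\cdots\times\{0,\ldots,J_m-1\}\subset\ZZ^m .
\]
We call $G$ a \emph{grid} and its points \emph{cells}. The cells are the combinations of levels of $m$ equally spaced covariates. Let $A$ be the matrix with columns $(1,p)$, $p\in G$, and let $n=(n_p)_{p\in G}$ be a vector of \emph{positive} integers, the sample sizes or response marginals. A \emph{table} is a vector $x\in\ZZ^G$ with $0\leq x\leq n$, where $x_p$ counts the successes among the $n_p$ trials at $p$. In the logistic regression model the log-odds of success is an affine function of $p$, and the sufficient statistic is $Ax$. The sets
\[
\F(n,b)=\{x\in\ZZ^G \mid 0\leq x\leq n,\ Ax=b\}
\]
are the \emph{fibers} of the model. A \emph{move} is a vector $z\in\Ker_{\ZZ}(A)$. Writing $z=z^+-z^-$ for its positive and negative parts, we set $\deg z=\|z^+\|_1=\|z^-\|_1$. This is the number of successes that $z$ relocates. A set of moves defines a graph on each fiber, in which two tables are adjacent when they differ by one of the moves. We denote by $\delta(G,n)$ the least $D$ such that the moves of degree at most $D$ connect $\F(n,b)$ for every $b$.

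The method of Diaconis and Sturmfels \cite{DS} performs exact tests by a random walk on a fiber, and so it requires a connecting set of moves. For logistic regression a set of moves that works for all nonnegative sample sizes has to contain the whole Graver basis of $A$, see \cite[Theorem 7.1]{St}, which is very large. Positivity of the sample sizes can change this drastically. Chen, Dinwoodie, Dobra and Huber \cite{CDDH} found that for one covariate the moves of degree two suffice. These are the moves
\[
e_p+e_q-e_r-e_s \qquad\text{with } p+q=r+s .
\]
In \cite{HTY}, Hara, Takemura and Yoshida prove the same for two covariates and conjecture it for any number of covariates. In our notation, their conjecture is that $\delta(G,n)\leq 2$ for all $G$ and $n$. For connectivity under positive marginals in this and other models see \cite{CDY,KRS,Y}, and for related questions on the separation of lattice points see \cite{KNT}.

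The closest earlier constructions that we know come from threshold logic and the theory of simple games. A table in which every cell is full or empty is a Boolean function on $G$, and no move of degree at most $D$ applies to it if this function is $D$-asummable. There are $D$-asummable functions that are not threshold functions, see \cite{Mu,TZ}, and the corresponding question for games with three or four types of players is studied in \cite{FFK}. Such a function gives a disconnected fiber once the sample sizes are large enough to carry a relation that witnesses its non-separability. We have not seen this consequence for the conjecture recorded. Example \ref{small} is of this kind. Our theorems use different constructions, which allow the sample sizes to be prescribed arbitrarily.

In this article we prove that the conjecture holds only for $m\leq 2$. If $m\geq 3$ and three covariates have sufficiently many levels, then $\delta(G,n)\geq 3$ for \emph{every} $n$. If $m\geq4$, $D$ is given and four covariates have sufficiently many levels, then $\delta(G,n)>D$ for \emph{every} $n$. The fibers that we construct have arbitrarily many components, and the maximum likelihood estimate exists for their tables. Thus the conjecture cannot be saved by a condition on the sample sizes, or by excluding separated data. We also show that, for a fixed number of levels and $m\to\infty$,
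\[
\min_n\delta(G,n)=|G|^{1-o(1)},\qquad \max_n\delta(G,n)=m^{\Theta(m)} .
\]

Section 2 collects the facts on bounded fibers that we need. In Section 3 we realize the lattice points of a simplex, multiplied by an interval, as a slab of a grid, and we use this to disprove the conjecture. Section 4 shows that the bounded fibers of every homogeneous $0/1$ configuration occur in logistic regression with positive sample sizes, and derives the two estimates above.

\section{Preliminaries on bounded fibers}

Let $B$ be an integer matrix with $s$ columns. For $c\in\NN^s$ we call
\[
\F_B(c,b)=\{a\in\ZZ^s\mid 0\leq a\leq c,\ Ba=b\}
\]
a \emph{bounded fiber} of $B$. The map $a\mapsto(a,c-a)$ identifies it with a fiber of the Lawrence lifting $\left(\begin{smallmatrix}B&0\\ I&I\end{smallmatrix}\right)$.

We write $v\sqsubseteq g$ if $v^+\leq g^+$ and $v^-\leq g^-$. The \emph{Graver basis} $\Gr(B)$ is the set of $\sqsubseteq$-minimal nonzero elements of $\Ker_{\ZZ}(B)$. Every $z\in\Ker_{\ZZ}(B)$ is a sum of Graver elements $g\sqsubseteq z$, hence $\Gr(B)$ connects every bounded fiber. Conversely, for $g\in\Gr(B)$ we have
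\begin{equation}\label{two}
\F_B(g^++g^-,Bg^+)=\{g^+,g^-\},
\end{equation}
because an element $a$ of this fiber satisfies $a-g^-\in\Ker_{\ZZ}(B)$ and $a-g^-\sqsubseteq g$. These two observations underlie \cite[Theorem 7.1]{St}.

The following two published bounds are used only in Theorem \ref{growth}.

\begin{thm}[{\cite[Theorem 4.7]{St}}]\label{sturmfels}
Let $B$ be an $r\times s$ integer matrix of rank $r$, and let $\Delta$ be the largest absolute value of an $r\times r$ minor of $B$. Then $\|g^+\|_1\leq(r+1)(s-r)\Delta$ for every $g\in\Gr(B)$.
\end{thm}

\begin{thm}[\cite{AV}]\label{alonvu}
The largest absolute value of an entry of the inverse of an invertible $d\times d$ matrix with entries in $\{0,1\}$ is $d^{(1/2+o(1))d}$.
\end{thm}

We return to the grid $G$. The next lemma lets us freeze cells although their sample sizes are positive.

\begin{lem}\label{freeze}
Let $h$ be an affine function on $\RR^m$. Let $x^0$ be a table with $x^0_p=n_p$ when $h(p)<0$ and $x^0_p=0$ when $h(p)>0$. Then
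\[
E(x)=\sum_{p\in G}h(p)(x_p-x^0_p)
\]
is constant on every fiber, and every table $x$ satisfies $x_p=x^0_p$ whenever $|h(p)|>E(x)$.
\end{lem}
\begin{proof}
Since $h$ is affine, $E(x)$ depends only on $Ax$. By the choice of $x^0$, the summand indexed by $p$ equals $|h(p)|\,|x_p-x^0_p|$. Hence all summands are nonnegative, and $x_p\neq x^0_p$ implies $|h(p)|\leq E(x)$.
\end{proof}

\begin{defi}
An affine function $\ell$ on $\RR^m$ \emph{separates} a table $x$ if $\ell(p)\geq0$ whenever $x_p>0$, and $\ell(p)\leq 0$ whenever $x_p<n_p$. A fiber is \emph{interior} if it contains a table that is separated only by $\ell=0$.
\end{defi}

The function $\ell$ separates $x$ exactly when $x$ maximizes $\sum_p\ell(p)x_p$ among all tables. So the condition depends only on the fiber, and it says that $Ax$ is an interior point of the zonotope $\sum_p[0,n_p](1,p)$. This is the condition for the existence of the maximum likelihood estimate, see \cite{AA}.

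For a finite set $X\subset\ZZ^d$ we put
\[
L(X)=\Big\{c\in\ZZ^X\ \Big|\ \sum_{u\in X}c_u(1,u)=0\Big\},
\]
and we denote by $L_D(X)$ the subgroup generated by the elements of degree at most $D$. As before, the degree is the $1$-norm of the positive part. Note that adding up the coordinates of a vector in disjoint groups does not increase its degree.

\section{Slabs of grids and disconnectedness results}

Throughout this section $f_1,\ldots,f_{d+1}$ are affine functions on $\RR^d$ with integer coefficients, and $f=(f_1,\ldots,f_{d+1})$. We assume that the polyhedron $\{u\in\RR^d\mid f(u)\geq0\}$ is bounded, and that its set of lattice points
\[
X=\{u\in\ZZ^d\mid f(u)\geq 0\}
\]
affinely spans $\RR^d$.

\begin{lem}\label{slab}
For every positive integer $T$ there is an affine bijection $\Phi:\ZZ^d\times\ZZ\to\ZZ^{d+1}$ such that, for all $u\in\ZZ^d$ and all integers $t$ with $|t|\leq T$,
\[
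\Phi(u,t)\in\NN^{d+1}\quad\Longleftrightarrow\quad u\in X .
\]
\end{lem}
\begin{proof}
Write $f(u)=Fu+f(0)$. By integer row reduction there is $U\in\GL_{d+1}(\ZZ)$ such that $H=UF$ satisfies $H_{ij}=0$ for $i>j$. For positive integers $C$ and $R$ define
\[
\Psi(u,t)=U^{-1}(t,u_1,\ldots,u_d)^{\top}+C(1,\ldots,1)^{\top},\qquad
\Phi(u,t)=Rf(u)+\Psi(u,t).
\]
The linear part of $U\Phi$ has the coordinates
\[
t+R\sum_{j\geq1}H_{1j}u_j\qquad\text{and}\qquad u_i+R\sum_{j\geq i+1}H_{i+1,j}u_j,\quad 1\leq i\leq d .
\]
In the variables $t,u_1,\ldots,u_d$ its matrix is triangular with ones on the diagonal. Therefore $\Phi$ is a bijection onto $\ZZ^{d+1}$ for all $C$ and $R$.

Choose $C$ so that $\Psi(u,t)\geq0$ for all $u\in X$ and $|t|\leq T$. Then $\Phi(u,t)\geq 0$ for these pairs, whatever $R$ is.

Since the polyhedron is bounded and nonempty, $Fu$ has a negative coordinate for every real $u\neq0$. By compactness of the unit sphere, $\min_i(Fu)_i\leq-\eta_0\|u\|_1$ for some $\eta_0>0$ and all $u$. Moreover, $\min_if_i(u)\leq-1$ for every $u\in\ZZ^d\setminus X$. Using the first inequality for large $u$ and the second for the finitely many others, we find $\eta>0$ with
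\[
\min_i f_i(u)\leq-\eta(1+\|u\|_1)\qquad\text{for all } u\in\ZZ^d\setminus X .
\]
There is also a constant $C'$ such that every coordinate of $\Psi(u,t)$ is at most $C'(1+\|u\|_1)$ when $|t|\leq T$. If $R>C'/\eta$, then $\Phi(u,t)$ has a negative coordinate for all $u\in\ZZ^d\setminus X$ and $|t|\leq T$.
\end{proof}

Lemma \ref{slab} replaces each point of $X$ by a long column of cells. A column can receive or give up many successes even if each of its cells has sample size one. This is the reason why the next theorem holds for all sample sizes.

\begin{thm}\label{general}
Suppose that the group $L(X)/L_D(X)$ is infinite, and let $K\geq 1$. There is an integer $J_0$ with the following property. If $m\geq d+1$ and $J_1,\ldots,J_{d+1}\geq J_0$, then for every vector $n$ of positive sample sizes there is an interior fiber $\F(n,b)$ that has at least $K$ connected components under the moves of degree at most $D$.
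\end{thm}
\begin{proof}
The group $L(X)/L_D(X)$ is finitely generated and infinite, so there is $g\in L(X)$ whose class has infinite order. Put
\[
T=\max\{|X|,\ K^2\|g\|_1^2\}.
\]
Let $\Phi$ be given by Lemma \ref{slab}, and let $J_0$ exceed all coordinates of the points $\Phi(u,t)$ with $u\in X$ and $|t|\leq T$.

Every cell can be written uniquely as $p=(\Phi(u,t),y)$, where $y$ consists of its last $m-d-1$ coordinates. We regard $u,t,y$ as affine coordinates of $p$. Every cell with $|t|\leq T$ has $u\in X$. For $u\in X$ and $|t|\leq T$ the point $[u,t]=(\Phi(u,t),0)$ is a cell, and we say that it has level $t$ in the column $u$.

Let $x^0_p=n_p$ if $t(p)\leq0$, and $x^0_p=0$ otherwise. We use the function $E$ of Lemma \ref{freeze} for $h=t$. Let $\F$ be the set of tables $x$ with
\begin{equation}\label{fiber}
\sum_{p\in G}(x_p-x^0_p)\,\big(1,u(p),t(p),y(p)\big)=(0,0,T,0).
\end{equation}
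Since $u,t,y$ are affine coordinates, $\F$ is a fiber, and $E=T$ on it.

First we define an invariant of the components of $\F$. Let $x\in\F$. By Lemma \ref{freeze}, the vector $x-x^0$ is supported on cells with $|t|\leq T$, and therefore on cells with $u\in X$. Put
\[
c(x)_u=\sum_{p:\,u(p)=u}(x_p-x^0_p),\qquad u\in X .
\]
Then $c(x)\in L(X)$ by \eqref{fiber}. For $x,x'\in\F$ we have $\deg(c(x)-c(x'))\leq\deg(x-x')$. Hence the class of $c(x)$ modulo $L_D(X)$ is constant on each component of $\F$.

Next we construct tables $x^{(k)}\in\F$ with $c(x^{(k)})=kg$, for $1\leq k\leq K$. Start from $x^0$. If $g_u>0$, add one success at each of the levels $1,\ldots,kg_u$ of the column $u$. If $g_u<0$, remove one success at each of the levels $-1,\ldots,-k|g_u|$. These cells exist because $k|g_u|\leq T$, and the result is a table because all $n_p\geq1$. Its value of $E$ is
\[
E_k=\sum_{u\in X}\frac{k|g_u|(k|g_u|+1)}{2}\leq k^2\|g\|_1^2\leq T .
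\]
Choose $u$ with $g_u>0$, and move the highest added success of that column from level $kg_u$ to level $kg_u+T-E_k$. This level is at most $T$, since $kg_u\leq E_k$. We obtain a table $x^{(k)}$ that satisfies \eqref{fiber} and has $c(x^{(k)})=kg$. The classes of $g,2g,\ldots,Kg$ are distinct, so these $K$ tables lie in different components.

It remains to prove that $\F$ is interior. Starting again from $x^0$, move one success from $[u,0]$ to $[u,1]$ for every $u\in X$. Then, in one column, move it further to level $1+T-|X|$. This gives a table $x^*\in\F$. Let $\ell$ separate $x^*$. In each column $u\in X$ we have $\ell\geq0$ at level $-1$ and at some positive level, while $\ell\leq0$ at level $0$. An affine function of $t$ with these properties is zero. As $X$ affinely spans $\RR^d$, the function $\ell$ vanishes on the subspace $y=0$, that is, $\ell=\sum_i\varepsilon_iy_i$. For $u\in X$ and any $i$, the cell $(\Phi(u,0),e_i)$ is full in $x^*$ and the cell $(\Phi(u,1),e_i)$ is empty. Thus $\varepsilon_i\geq0$ and $\varepsilon_i\leq0$, and we conclude that $\ell=0$.
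\end{proof}

By Theorem \ref{general}, to disprove the conjecture it is enough to find a triangle whose lattice points have a relation, but none of degree two.

\begin{thm}\label{three}
For every $K$ there is $J_0$ such that, if $m\geq3$ and $J_1,J_2,J_3\geq J_0$, then for every vector $n$ of positive sample sizes some interior fiber $\F(n,b)$ has at least $K$ components under the moves of degree two. Consequently, the conjecture of Hara, Takemura and Yoshida holds for $m$ covariates if and only if $m\leq2$.
\end{thm}
\begin{proof}
Take $d=2$ and
\[
f_1=1-u_1-u_2,\qquad f_2=1+2u_1-u_2,\qquad f_3=1-u_1+2u_2 .
\]
The inequalities $f\geq 0$ define a triangle. At a lattice point the three values are congruent modulo $3$ and have sum $3$. If they are nonnegative, then they form $(1,1,1)$ or a permutation of $(3,0,0)$. Therefore
\[
X=\{(1,0),(0,1),(-1,-1),(0,0)\},\qquad L(X)=\ZZ(1,1,1,-3).
\]
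Thus $L_2(X)=0$, and Theorem \ref{general} applies with $D=2$. The cases $m\leq2$ of the conjecture are proved in \cite{CDDH,HTY}.
\end{proof}

A small grid is enough if one of the sample sizes is at least three.

\begin{ex}\label{small}
Let $(J_1,J_2,J_3)=(4,5,6)$, $h(p)=20p_1+15p_2+12p_3$ and $w=(1,1,2)$. Reducing modulo $3$, $4$ and $5$, we see that $w$ is the only cell with $h=59$, and that the cells with $h=60$ are
\[
v_1=(3,0,0),\qquad v_2=(0,4,0),\qquad v_3=(0,0,5).
\]
Let $S=\{p\in G\mid h(p)\leq60\}\setminus\{w\}$. Let $x$ be the table that is full on $S$ and empty elsewhere. A move of degree two that applies to $x$ gives an equality $p+q=r+s$ with $p,q\in S$ and $r,s\notin S$. Since $h(p)+h(q)\leq120$, we may assume that $r=w$.

If $s\neq w$, then $h(s)\geq 61$, so $p,q\in\{v_1,v_2,v_3\}$. Then $p+q$ has a zero coordinate, while $w+s$ has none. If $s=w$, then $h(p)+h(q)=118$ and neither summand is $59$. Then one of $p,q$ is some $v_i$, but no $v_i$ is coordinatewise at most $2w=(2,2,4)$. Hence no move of degree two applies to $x$.

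On the other hand, $3w=v_1+v_3+(0,3,1)$ and $(0,3,1)\in S$. So the fiber of $x$ contains a second table as soon as $n_w\geq3$. This fiber is interior, because $w$ lies in the interior of the simplex with vertices $0,v_1,v_2,v_3\in S$.
\end{ex}

With one more covariate we may use tetrahedra, and their lattice points can require relations of arbitrarily high degree.

\begin{thm}\label{four}
For all $D$ and $K$ there is $J_0$ such that, if $m\geq4$ and $J_1,\ldots,J_4\geq J_0$, then for every vector $n$ of positive sample sizes some interior fiber $\F(n,b)$ has at least $K$ components under the moves of degree at most $D$.
\end{thm}
\begin{proof}
We may assume that $D\geq3$. Take $d=3$ and
\begin{align*}
f_1&=u_1, & f_3&=1-u_3-u_1+Du_2,\\
f_2&=1+(D-1)u_3-u_1, & f_4&=D(1-u_3)+u_1-Du_2 .
\end{align*}
We have $f_1+f_2=1+(D-1)u_3$ and $f_3+f_4=(D+1)(1-u_3)$. Hence $f\geq0$ implies $-1<u_3\leq1$. The inequalities then bound $u_1$, and after that $u_2$, so the polyhedron is bounded. For $u_3=0$ they read $0\leq u_1\leq1$ and $u_1-1\leq Du_2\leq D+u_1$. For $u_3=1$ they read $0\leq u_1\leq D$ and $u_1=Du_2$. Therefore
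\[
X=\{(0,0,0),\ (1,0,0),\ (0,1,0),\ (1,1,0),\ (0,0,1),\ (D,1,1)\},
\]
and this set affinely spans $\RR^3$.

Let $(c_1,\ldots,c_6)\in L(X)$, with the points in the order above. The third and the first coordinate give $c_5=-c_6$ and $c_2+c_4=-Dc_6$. Thus the degree of this vector is at least $(D+1)|c_6|$, and $c_6$ vanishes on $L_D(X)$. The vector $(D,1-D,0,-1,-1,1)$ belongs to $L(X)$ and has $c_6=1$. So $L(X)/L_D(X)$ is infinite, and Theorem \ref{general} applies.
\end{proof}

Thus $\delta(G,n)$ is at most two for $m\leq2$ and is unbounded for each $m\geq4$. For $m=3$ it can exceed two, and we do not decide whether it is bounded.

\section{Graver bases and the degree of connecting moves}

We now fix the numbers of levels and let the number of covariates grow. Let $W$ be a $d\times s$ matrix with columns $w_1,\ldots,w_s\in\{0,1\}^d$, and let $\widehat W$ be the matrix with columns $(1,w_i)$. Put $m_0=s+4d+2$. The next lemma cuts the Lawrence lifting of $\widehat W$ out of any grid with $m_0$ covariates by a single hyperplane. Its equations are the usual linearization of a product of $0/1$ variables, see \cite{Mc}.

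\begin{lem}\label{section}
Let $G_0$ be a grid with $m_0$ covariates. There are distinct cells $p_1,\ldots,p_s,q_1,\ldots,q_s$ of $G_0$ and an affine function $h$ such that:
\begin{enumerate}
\item these $2s$ cells are exactly the cells of $G_0$ at which $h$ vanishes;
\item for $a,a'\in\ZZ^s$ we have $\sum_ia_i(1,p_i)+\sum_ia'_i(1,q_i)=0$ if and only if $a'=-a$ and $\widehat Wa=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write a point of $\RR^{m_0}$ as $(z,\lambda,\lambda',\alpha,\beta,\alpha',\beta')$, where $z\in\RR^s$, $\lambda,\lambda'\in\RR$ and $\alpha,\beta,\alpha',\beta'\in\RR^d$. Let $\mathbf 1=(1,\ldots,1)$, and consider the equations
\[
\sum_iz_i=1,\quad \lambda+\lambda'=1,\quad \alpha+\beta=\lambda\mathbf 1,\quad \alpha'+\beta'=\lambda'\mathbf 1,\quad \alpha+\alpha'=Wz .
\]
A nonnegative integer solution has $z=e_i$ for some $i$, and $(\lambda,\lambda')$ is $(1,0)$ or $(0,1)$. These choices determine the other coordinates. So the solutions are
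\[
p_i=(e_i,1,0,w_i,\mathbf 1-w_i,0,0),\qquad q_i=(e_i,0,1,0,0,w_i,\mathbf 1-w_i).
\]
They are $0/1$ vectors, hence cells of $G_0$. Write the scalar equations as $\ell_j=0$, where the $\ell_j$ are affine with integer coefficients. If $R>2|\ell_j(p)|$ for all $j$ and all $p\in G_0$, then $h=\sum_jR^j\ell_j$ vanishes at a cell only if every $\ell_j$ does. This proves (1).

In the relation of (2), the coordinates $z$ give $a'=-a$, and the coordinates $\lambda$ and $\alpha$ give $\widehat Wa=0$. These two conditions imply the vanishing of all other coordinates.
\end{proof}

Let $m\geq m_0$ and write $G=G_0\times G_1$, where $G_1=\{0\}$ if $m=m_0$. We regard $h$ as a function on $G$. Let $x^0$ be the table that is full where $h<0$ and empty where $h\geq0$. We call a table \emph{flat} if it agrees with $x^0$ at all cells with $h\neq0$. A flat table has $E=0$, so by Lemma \ref{freeze} every table in its fiber is flat. For a flat table $x$ put
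\[
a_i(x)=\sum_{y\in G_1}x_{(p_i,y)},\qquad a'_i(x)=\sum_{y\in G_1}x_{(q_i,y)} .
\]
Let $x$ and $\tilde x$ be flat tables in the same fiber, and let $v=a(x)-a(\tilde x)$. Then Lemma \ref{section}(2) gives
\begin{equation}\label{flat}
a'(x)-a'(\tilde x)=-v,\qquad v\in\Ker_{\ZZ}(\widehat W),\qquad \deg(x-\tilde x)\geq\|v\|_1 ,
\end{equation}
where the inequality holds because $(v,-v)$ has degree $\|v\|_1$.

The next result is a universality theorem, in the spirit of the one of De Loera and Onn \cite{DO} for three-way tables. It holds already for binary covariates.

\begin{thm}\label{universal}
Let $m\geq s+4d+2$ and $c\in\NN^s$, and suppose that $n_p\geq\max\{1,c_1,\ldots,c_s\}$ for all $p$. Every nonempty bounded fiber $\F_{\widehat W}(c,b)$ is in affine bijection with a fiber $\F(n,b')$, in such a way that a difference $v$ corresponds to a move of degree $\|v\|_1$. In particular, if $g\in\Gr(\widehat W)$ and all $n_p\geq\|g\|_\infty$, then $\delta(G,n)\geq\|g\|_1$.
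\end{thm}
\begin{proof}
To $a\in\F_{\widehat W}(c,b)$ we assign the flat table obtained from $x^0$ by placing $a_i$ successes at $(p_i,0)$ and $c_i-a_i$ successes at $(q_i,0)$, for all $i$. By Lemma \ref{section}(2) all these tables lie in one fiber.

Let $x$ be any table in that fiber. It is flat, so $x-x^0$ is nonnegative and is supported on the cells $(p_i,y)$ and $(q_i,y)$. The last $m-m_0$ coordinates of $A(x-x^0)$ are zero, and all $y\in G_1$ are nonnegative. Hence only cells with $y=0$ occur. By \eqref{flat} we have $a(x)+a'(x)=c$ and $\widehat Wa(x)=b$, so $x$ is one of the tables above. The assertion on degrees is clear from the construction. The last statement follows by taking the bounded fiber \eqref{two}.
\end{proof}

\begin{ex}
Let $W$ have the columns $(0,0),(1,0),(0,1),(1,1)$. Then $g=(1,-1,-1,1)$ belongs to $\Gr(\widehat W)$, and $m_0=14$. So for $14$ binary covariates and any positive sample sizes there is a fiber with exactly two tables, and they differ by a move of degree four.
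\end{ex}

Theorem \ref{universal} needs large sample sizes when $g$ has large entries. In the first part of the next theorem we avoid this by spreading the successes over $G_1$.

\begin{thm}\label{growth}
Fix $J\geq2$ and let $G=\{0,\ldots,J-1\}^m$. As $m\to\infty$ we have:
\begin{enumerate}
\item $J^{(1-o(1))m}\leq\min_n\delta(G,n)\leq J^m/2$;
\item $m^{(1/10-o(1))m}\leq\max_n\delta(G,n)\leq m^{(1/2+o(1))m}$.
\end{enumerate}
Here $n$ runs over all vectors of positive sample sizes.
\end{thm}
\begin{proof}
We begin with the upper bounds. If all $n_p=1$, then the difference of two tables in a fiber has entries $0,\pm1$ and sum zero. Its degree is therefore at most $J^m/2$. For arbitrary $n$, the Graver basis of $A$ connects every fiber. By Hadamard's inequality the maximal minors of $A$ have absolute value at most $(J\sqrt{m+1})^{m+1}$. Theorem \ref{sturmfels} now gives
\[
\delta(G,n)\leq(m+2)J^m(J\sqrt{m+1})^{m+1}=m^{(1/2+o(1))m}.
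\]

For the lower bounds, take for each $d$ an invertible $d\times d$ matrix $B$ with entries in $\{0,1\}$ that attains the maximum in Theorem \ref{alonvu}. Suppose that the extremal entry of $B^{-1}$ lies in column $j$, and let $W=[\,B\mid e_j\mid 0\,]$. Then $s=d+2$ and $m_0=5d+4$. The matrix $\widehat W$ has rank $d+1$, so $\Ker_{\ZZ}(\widehat W)=\ZZ g$ for some $g\in\Gr(\widehat W)$. The first $d$ coordinates of $g$ form the vector $-g_{d+1}B^{-1}e_j$, and $g_{d+1}$ is a nonzero integer. This gives the first of the inequalities
\begin{equation}\label{size}
d^{(1/2-o(1))d}\leq\|g\|_\infty\leq(d+1)^{(d+1)/2}.
\end{equation}
The second follows from Cramer's rule and Hadamard's inequality.

The lower bound in (2) follows from \eqref{size} and Theorem \ref{universal}, with $d=\lfloor(m-4)/5\rfloor$ and all $n_p=\|g\|_\infty$.

For the lower bound in (1), let $m$ be large, let $n$ be arbitrary, and let $d$ be the largest integer such that
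\[
2(d+1)^{(d+1)/2}\leq J^{m-5d-4}.
\]
Then $d\to\infty$ and $d\log d=O(m)$, so $d=o(m)$. The maximality of $d$ gives $\frac12d\log d\geq(1-o(1))m\log J$. Since $|G_1|=J^{m-5d-4}$, we obtain from \eqref{size} that
\[
J^{(1-o(1))m}\leq\|g\|_\infty\leq|G_1|/2 .
\]

The involution $y\mapsto(J-1)\mathbf 1-y$ of $G_1$ has at most one fixed point. Hence $G_1$ contains $\|g\|_\infty$ disjoint pairs of points with sum $(J-1)\mathbf 1$. For $0\leq k\leq\|g\|_\infty$ let $Y_k$ be the union of the first $k$ of these pairs. Let $x$ be obtained from $x^0$ by placing one success at each cell of
\[
\{p_i\}\times Y_{g_i^+}\qquad\text{and}\qquad\{q_i\}\times Y_{g_i^-},\qquad 1\leq i\leq s .
\]
Define $\tilde x$ in the same way, with $g^+$ and $g^-$ interchanged. Both are flat tables, because all $n_p\geq1$.

We have $a(x)-a(\tilde x)=2g$ and $a'(x)-a'(\tilde x)=-2g$. By Lemma \ref{section}(2), the vectors $Ax$ and $A\tilde x$ agree in their first $m_0+1$ coordinates. They agree in the remaining coordinates too, since each table uses $\|g\|_1$ pairs and all pairs have the same sum. Thus $x$ and $\tilde x$ lie in one fiber.

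Any path from $x$ to $\tilde x$ in this fiber has a step that changes $a$. By \eqref{flat} the change is a nonzero multiple of $g$, and the step has degree at least $\|g\|_1$. Therefore $\delta(G,n)\geq\|g\|_1\geq J^{(1-o(1))m}$, and this bound does not depend on $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Albert, J. A. Anderson, \emph{On the existence of maximum likelihood estimates in logistic regression models}, Biometrika 71 (1984), 1--10.

\bibitem{AV} N. Alon, V. H. V\~u, \emph{Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs}, J. Combin. Theory Ser. A 79 (1997), 133--160.

\bibitem{CDDH} Y. Chen, I. Dinwoodie, A. Dobra, M. Huber, \emph{Lattice points, contingency tables, and sampling}, Contemp. Math. 374 (2005), 65--78.

\bibitem{CDY} Y. Chen, I. Dinwoodie, R. Yoshida, \emph{Markov chains, quotient ideals, and connectivity with positive margins}, in: Algebraic and Geometric Methods in Statistics, Cambridge Univ. Press, 2010.

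\bibitem{DO} J. A. De Loera, S. Onn, \emph{Markov bases of three-way tables are arbitrarily complicated}, J. Symbolic Comput. 41 (2006), 173--181.

\bibitem{DS} P. Diaconis, B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{FFK} J. Freixas, M. Freixas, S. Kurz, \emph{On the characterization of weighted simple games}, Theory and Decision 83 (2017), 469--498.

\bibitem{HTY} H. Hara, A. Takemura, R. Yoshida, \emph{On connectivity of fibers with positive marginals in multiple logistic regression}, J. Multivariate Anal. 101 (2010), 909--925.

\bibitem{KRS} T. Kahle, J. Rauh, S. Sullivant, \emph{Positive margins and primary decomposition}, J. Commut. Algebra 6 (2014), 173--208.

\bibitem{KNT} T. Kashimura, Y. Numata, A. Takemura, \emph{Separation of integer points by a hyperplane under some weak notions of discrete convexity}, Discrete Math. 313 (2013), 8--18.

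\bibitem{Mc} G. P. McCormick, \emph{Computability of global solutions to factorable nonconvex programs: Part I}, Math. Programming 10 (1976), 147--175.

\bibitem{Mu} S. Muroga, \emph{Threshold Logic and Its Applications}, Wiley, 1971.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{TZ} A. D. Taylor, W. S. Zwicker, \emph{Simple Games: Desirability Relations, Trading, Pseudoweightings}, Princeton Univ. Press, 1999.

\bibitem{Y} R. Yoshida, \emph{Open problems on connectivity of fibers with positive margins in multi-dimensional contingency tables}, J. Algebr. Stat. 1 (2010), 13--26.

\end{thebibliography}

\end{document}
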